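\documentclass[preprint,12pt]{elsarticle}

\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{On Binary Words Generated by Three Palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Requiring certain intervals of a finite word to be palindromes may determine the word up to a
renaming of its letters. Harju, Huova and Zamboni proved that a binary word is generated in this
way by at most three intervals if and only if it is a factor of a double Sturmian word. We give a
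short proof of their theorem. Two of the three palindromes wrap the word around a circle, on which
all the relations come from two reflections. A count of connected components then leaves three
arithmetic cases, and in each of them Euclid's algorithm produces a doubled standard word. The same
count proves the opposite implication. We also recover the classification of the aperiodic binary
words all of whose factors are generated by three palindromes.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Palindromes are a basic tool in the study of Sturmian words \cite{deLuMign,DrPi} and of the
Schr\"odinger operators associated with them \cite{HoKnSi}. The underlying systems of reflected
intervals also occur in algebra, where they compute the index of certain Lie algebras
\cite{DeKi,CoHyMa}. Harju, Huova and Zamboni \cite{HHZ} asked how many such intervals are needed to
describe a given word.

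For a word $w$ of length $n$, we write $w[k]$ for its $k$th letter and $w[i,j]$ for the factor
$w[i]\cdots w[j]$, which is empty if $j<i$.

\begin{definition}[\cite{HHZ}]\label{gen}
Let $S$ be a set of pairs $(i,j)$ with $1\le i\le j\le n$, called \emph{generators}. A word $w$ of
length $n$ \emph{satisfies} $S$ if $w[i,j]$ is a palindrome for every $(i,j)\in S$. The set $S$
\emph{palindromically generates} $w$ if $w$ satisfies $S$ and every word of length $n$ satisfying
$S$, over any alphabet, is the image of $w$ under a letter-to-letter morphism.
\end{definition}

Let $\mu(w)$ be the least size of a set which palindromically generates $w$, or $+\infty$ if there
is no such set. For an infinite word $y$, let $\psi(y)$ be the supremum of $\mu(w)$ over the
non-empty factors $w$ of $y$.

\begin{example}\label{ex}
The set $\{(1,2),(3,8),(1,5)\}$ forces equal letters in the positions $7,4,2,1,5,6$ and equal letters
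in the positions $8,3$, and it forces nothing else. Thus $\mu(00100001)\le3$.
\end{example}

A word in $\{0,1\}^\nats$ is \emph{Sturmian} if, for every $k\ge1$, the number of its factors of
length $k$ is $k+1$. For $A\subseteq\{0,1\}$, the \emph{doubling morphism} $d_A$ replaces each letter
of $A$ by its square and fixes the other letters. A \emph{double Sturmian} word is a suffix of some
$d_A(s)$ with $s$ Sturmian. An infinite word is \emph{aperiodic} if it is not ultimately periodic.
Our purpose is to give a simpler proof of the main theorem of \cite{HHZ} and of its corollary.

\begin{thm}[\cite{HHZ}]\label{main}
The words $w\in\{0,1\}^+$ with $\mu(w)\le3$ are exactly the non-empty factors of double Sturmian
words.
\end{thm}

\begin{cor}[\cite{HHZ}]\label{infinite}
The aperiodic words $y\in\{0,1\}^\nats$ with $\psi(y)=3$ are exactly the double Sturmian words.
\end{cor}

The only earlier proof we know is that of \cite{HHZ}. It obtains the bound $\mu(w)\le3$ from
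unbordered factors, the structure of central words, the extremal case of the Fine and Wilf theorem,
and a lemma on the effect of doubling on generators. For the converse, it excludes several families
of unbalanced patterns by a case analysis of leaves, and then undoes the doubling in a minimal
counterexample. None of these steps is needed below. Both implications come from one count of
components (Lemma~\ref{count}). That count also explains the doubling: its three cases are the
three values of $(\gcd(a,b),a+b)$ for $a,b\in\{1,2\}$. The only result quoted in the proof of
Theorem~\ref{main} is the textbook description of Sturmian factors by standard pairs
(Lemma~\ref{standard}).

Several ingredients are known. The reformulation by paths and Lemma~\ref{factor}, together with its
proof, come from \cite{HHZ}. The three generators in Proposition~\ref{direct} are, up to a rotation,
the ones used there. Lemma~\ref{wrap} is related to the work of Simpson \cite{Sim}, who studies the
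periodic words arising from two overlapping palindromes and the effect of a further palindrome on
their period. Our circular graphs are essentially meander graphs \cite{DeKi}, in the version of Coll,
Hyatt and Magnant \cite{CoHyMa}. Composing two reflections to obtain a gcd formula is a familiar
device in that subject. Lemma~\ref{pal} and the link between standard pairs and Euclid's algorithm
are classical \cite{deLuMign,Lothaire}. What we add is the reduction of three arbitrary generators to
a circular graph, and the identification of the word from the parameters of that graph.

\section{Preliminaries}

We write $w^R$ for the reversal of $w$. The words $uv$ and $vu$ are called \emph{conjugate}.

A generator $I=(i,j)$ defines the reflection $\rho_I(k)=i+j-k$ of the interval $[i,j]$. Let $G(S)$ be
the graph on $\{1,\ldots,n\}$ which joins $k$ to $\rho_I(k)$ whenever $I=(i,j)\in S$ and
$i\le k\le j$. Throughout the paper, loops and empty intervals are discarded.

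We say that a graph on $\{1,\ldots,n\}$ \emph{generates} a word $w$ of length $n$ if two positions
lie in the same component exactly when they carry the same letter of $w$. Two words generated by the
same graph differ only by a renaming of letters. A word satisfies $S$ exactly when it is constant on
the components of $G(S)$, and one such word gives each component its own letter. Hence $S$
palindromically generates $w$ if and only if $G(S)$ generates $w$.

\begin{lemma}[\cite{HHZ}]\label{factor}
If $w'$ is a non-empty factor of $w$, then $\mu(w')\le\mu(w)$.
\end{lemma}

\begin{proof}
By induction and symmetry we may take $w'=w[1,n-1]$, where $n=|w|$. Let $S$ generate $w$. If no
generator ends at $n$, then $S$ also generates $w'$. Otherwise let $I=(i,n)$ be the longest generator
ending at $n$, and replace every other generator $(j,n)$ by its mirror image $(i,i+n-j)$ under
$\rho_I$. The components do not change, because $\rho_I$ keeps each position in its component and
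exchanges the old edges with the new ones. Now $n$ has degree at most one, so its removal separates
no two other positions. This removal amounts to replacing $I$ by $(i+1,n-1)$.
\end{proof}

We now define the circular graphs. Let $N,p,m$ be integers with $0\le p<N$ and $m\ge0$. Identify
$\{1,\ldots,N\}$ with $\Z/N\Z$, and consider the two reflections
\[
\tau(k)=m+1-k,\qquad \sigma(k)=\tau(k)+p
\]
of this circle. The graph $C(N,p,m)$ joins $k$ to $\sigma(k)$ for every $k$, and joins $k$ to
$\tau(k)$ for $k=1,\ldots,m$. A $\sigma$-edge and a $\tau$-edge count as different edges even if they
have the same ends.

\begin{lemma}\label{wrap}
Let $w\in\{0,1\}^n$ with $\mu(w)\le3$, and suppose that both letters occur in $w[2,n-1]$. Then $w$ is
a factor of a power of a binary word $c$ generated by some $C(N,p,m)$. If $\mu(w)\le2$, we can take
$m=0$.
\end{lemma}

\begin{proof}
Let $S$ be a generating set of size $\mu(w)$. Each of the positions $1$ and $n$ is connected to an
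interior position, so $S$ contains generators $I=(1,i)$ and $J=(j,n)$. We can choose $I\ne J$.
Otherwise $(1,n)$ would be the only generator containing $1$ or $n$, and $\{1,n\}$ would be a
component.

The centres $\alpha=(1+i)/2$ and $\beta=(j+n)/2$ then satisfy $\alpha<\beta$. Put
$N=2(\beta-\alpha)$. Extended to $\Z$, the reflections $\rho_I$ and $\rho_J$ generate the group of
the maps
\[
k\mapsto k+tN,\qquad k\mapsto 2\alpha-k+tN\qquad(t\in\Z),
\]
and each orbit of this group meets $[\alpha,\beta]$ exactly once. Let $W\colon\Z\to\{0,1\}$ be the
word which is constant on orbits and agrees with $w$ on $[\alpha,\beta]$. If $1\le k<\alpha$, then
$\rho_I(k)$ is a position of $w$ which carries the same letter as $k$ and is strictly closer to
$(\alpha+\beta)/2$. The same holds for $\rho_J(k)$ if $\beta<k\le n$. By induction on the distance to
$(\alpha+\beta)/2$, we get $W[1,n]=w$.

Write the third generator as $(h+1,h+m)$, with $h=m=0$ if there is none. Put $c=W[h+1,h+N]$ and
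$\pi(k)=(k-h)\bmod N$. Then $W[k]=c[\pi(k)]$ for all $k$, so $w$ is a factor of a power of $c$. Under
$\pi$, the reflections $\rho_I$ and $\rho_J$ become one and the same reflection of $\Z/N\Z$, which is
$\sigma$ for a suitable $p$. The reflection of the third generator becomes $\tau$ on $1,\ldots,m$.
Therefore $c$ is constant on the components of $C(N,p,m)$, and $\pi$ sends positions connected in
$G(S)$ to vertices connected in $C(N,p,m)$. Every vertex has the form $\pi(k)$ or $\sigma(\pi(k))$
with $k\in[\alpha,\beta]\subseteq[1,n]$. Since $G(S)$ generates $w$, any two vertices with the same
letter are connected.
\end{proof}

To a triple $(N,p,m)$ we attach the numbers
\[
e=\gcd(N,p),\qquad g=N-m,
\]
and we call the triple \emph{admissible} if $(e,g)$ is $(1,2)$, $(1,3)$ or $(2,4)$.

\begin{lemma}\label{count}
Let $C=C(N,p,m)$.
\begin{itemize}
\item[(i)] If $(N,p,m)$ is admissible, then $C$ has exactly two components.
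\item[(ii)] If $(N,p,m)$ is not admissible and $C$ has exactly two components, then each binary word
generated by $C$ is conjugate to a power of $d_A(01)$ for some $A\subseteq\{0,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the graph on $\Z/N\Z$ which joins every $k$ to both $\sigma(k)$ and $\tau(k)$. If $g\le0$,
then $C=H$. Otherwise $\tau$ reverses the arc $[m+1,N]$, and $C$ is obtained from $H$ by deleting the
$\tau$-edges in that arc, of which there are $\lfloor g/2\rfloor$.

The product $\sigma\tau$ is the rotation $k\mapsto k+p$, whose orbits are the residue classes
modulo~$e$. So the components of $H$ are the preimages of the orbits of $\tau$ on $\Z/e\Z$. These
orbits have at most two elements, and $H$ is connected in exactly the two cases below. As its degrees
are at most two, $H$ is then a path if $\sigma$ or $\tau$ has a fixed point, and a cycle otherwise.
\begin{itemize}
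\item \emph{$e=1$.} Here $N$ or $p$ is odd, so one of the congruences $2k\equiv m+1$ and
$2k\equiv m+1+p$ is solvable modulo $N$. Thus $H$ is a path. It falls into two components exactly
when one edge is deleted, that is, when $g\in\{2,3\}$.
\item \emph{$e=2$ and $m$ is even.} Here $N$, $p$ and $g$ are even, and neither congruence is
solvable. Thus $H$ is a cycle. It falls into two components exactly when two edges are deleted, that
is, when $g=4$.
\end{itemize}
Since $(e,g)=(2,4)$ forces $m$ to be even, this proves (i).

It also shows that $H$ is disconnected under the hypotheses of (ii). Then $H$ has the same two
components as $C$. A binary word generated by $C$ is therefore a power of its prefix of length $e$,
in which each letter fills one orbit of $\tau$ and so occurs once or twice. Every such prefix is
conjugate to one of $01$, $001$, $011$, $0011$ and $(01)^2$.
\end{proof}

For instance, the graph of Example~\ref{ex} is $C(8,5,5)$, with $(e,g)=(1,3)$. Here $H$ is the path
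$7,4,2,1,5,6,8,3$, and the deleted edge joins $6$ to $8$.

\section{A characterization of binary words with $\mu(w)\le3$}

The \emph{standard pairs} are the pairs of words obtained from $(0,1)$ by finitely many applications
of the rules
\begin{equation}\label{rules}
(u,v)\mapsto(u,uv),\qquad (u,v)\mapsto(vu,v).
\end{equation}
Every Sturmian word has the same factors as a characteristic Sturmian word, and the characteristic
words are the limits obtained by applying both rules infinitely often. We use these classical facts
in the following form.

\begin{lemma}[{\cite[Sections 2.1 and 2.2]{Lothaire}}]\label{standard}
A finite word is a factor of some Sturmian word if and only if it is a factor of $uv$ for some
standard pair $(u,v)$.
\end{lemma}

Let $\D$ be the set of factors of double Sturmian words. By its definition, $\D$ is closed under
exchanging the two letters. By Lemma~\ref{standard}, it consists of the factors of the words
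$d_A(uv)$ with $(u,v)$ standard and $A\subseteq\{0,1\}$. It also contains all powers of these words,
because $((uv)^ku,uv)$ is standard whenever $(u,v)$ is.

The next lemma is also classical \cite{deLuMign,Lothaire}. We include its proof.

\begin{lemma}\label{pal}
For each standard pair $(u,v)$ there is a palindrome $x$ such that $uv=x01$ and $vu=x10$.
\end{lemma}

\begin{proof}
We use induction, proving in addition that $ux$ and $vx$ are palindromes. For $(0,1)$, take $x$
empty. To pass from $(u,v)$ to $(u,uv)$, take the palindrome $x'=ux=xu^R$. Then $u\cdot uv=x'01$ and
$uv\cdot u=x'10$, and both $ux'=uxu^R$ and $uvx'=u(vx)u^R$ are palindromes. For $(vu,v)$, take
$x'=vx=xv^R$ and argue in the same way.
\end{proof}

\begin{lemma}\label{model}
Let $(u,v)$ be a standard pair and let $A\subseteq\{0,1\}$. Then $c=d_A(uv)$ is generated by
$C(N,p,m)$, where
\[
N=|c|,\qquad p=|d_A(u)|,\qquad m=N-|d_A(01)|.
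\]
\end{lemma}

\begin{proof}
By Lemma~\ref{pal}, we have $c=X\,d_A(01)$, where $X=d_A(x)$ is a palindrome of length $m$. In
particular $c[\tau(k)]=c[k]$ for $1\le k\le m$. Since $\tau$ reverses each of the arcs $[1,m]$ and
$[m+1,N]$, we have
\[
c[\tau(1)]\cdots c[\tau(N)]=X\,d_A(10)=d_A(v)\,d_A(u).
\]
The right-hand side is $c$ rotated by $p$ places, so $c[\tau(k)]=c[k+p]$ for all $k\in\Z/N\Z$.
Substituting $\tau(k)$ for $k$ gives $c[k]=c[\sigma(k)]$. Thus $c$ is constant on the components of
$C(N,p,m)$.

Put $a=|d_A(0)|$ and $b=|d_A(1)|$. The rules \eqref{rules} preserve $\gcd(|d_A(u)|,|d_A(v)|)$, so
$(e,g)=(\gcd(a,b),a+b)$. As $a,b\in\{1,2\}$, the triple is admissible. By Lemma~\ref{count}(i) there
are exactly two components, and since both letters occur in $c$, the graph generates $c$.
\end{proof}

\noindent Theorem~\ref{main} is the combination of the next two propositions.

\begin{proposition}\label{direct}
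If $w\in\D$ is non-empty, then $\mu(w)\le3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{factor} we may assume that $w=d_A(uv)$ with $(u,v)$ standard. By Lemma~\ref{model},
$w$ is generated by a graph $C(N,p,m)$ with $m<N$. Choose $r\in\{1,\ldots,N\}$ with
$r\equiv m+p\pmod N$. Then $\sigma$ reverses each of the arcs $[1,r]$ and $[r+1,N]$. Hence
$\{(1,r),(r+1,N),(1,m)\}$ palindromically generates $w$.
\end{proof}

\begin{proposition}\label{converse}
If $w\in\{0,1\}^+$ and $\mu(w)\le3$, then $w\in\D$.
\end{proposition}

\begin{proof}
Suppose first that some letter is missing from $w[2,|w|-1]$. Up to exchanging the letters, $w$ is then
a factor of $(0^k1)^2$ for some $k\ge1$. As $(0,0^{k-1}1)$ is standard, $w\in\D$.

Otherwise, by Lemma~\ref{wrap}, $w$ is a factor of a power of a binary word $c$ generated by some
$C(N,p,m)$, and this graph has exactly two components. If the triple is not admissible, then
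Lemma~\ref{count}(ii) shows that $w$ is a factor of a power of some $d_A(01)$, so $w\in\D$.

Assume that the triple is admissible. Then $e<g\le N$, so $p\ne0$. Put $q=N-p$ and apply Euclid's
algorithm to $(p,q)$, subtracting the smaller entry from the larger until $(e,e)$ is reached. The
algorithm passes through a pair $(a,b)$ with
\[
a,b\in\{1,2\},\qquad a+b=g.
\]
Indeed, if $(e,g)$ is $(1,2)$ or $(2,4)$, we take the last pair. If $(e,g)=(1,3)$, then $p+q\ge3$, so
the last pair $(1,1)$ has a predecessor, which is $(1,2)$ or $(2,1)$.

Choose $A$ so that $|d_A(0)|=a$ and $|d_A(1)|=b$. Read backwards, the algorithm leads from $(a,b)$ to
$(p,q)$ by steps which add one entry to the other. These are exactly the effects of the rules
\eqref{rules} on $(|d_A(u)|,|d_A(v)|)$. Hence there is a standard pair $(u,v)$ with $|d_A(u)|=p$ and
$|d_A(v)|=q$. As $m=N-a-b$, Lemma~\ref{model} shows that $d_A(uv)$ is generated by the same graph
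$C(N,p,m)$ as $c$. So $c=d_A(uv)$ up to exchanging the letters, and $w\in\D$.
\end{proof}

For the corollary we use the theorem of Morse and Hedlund \cite{MoHe} that an aperiodic word has at
least $k+1$ factors of each length $k$. It implies that a binary infinite word is Sturmian exactly
when it is aperiodic and has at most $k+1$ factors of each length $k$. In particular, suffixes of
Sturmian words are Sturmian. Note also that $d_A(s)$ is aperiodic if and only if $s$ is, so double
Sturmian words are aperiodic.

\begin{proof}[Proof of Corollary~\ref{infinite}]
Let $y\in\{0,1\}^\nats$ be aperiodic. Every sufficiently long prefix $w$ of $y$ has both letters in
its interior. If $\mu(w)\le2$, then Lemma~\ref{wrap} applies with $m=0$. Each of the two components
of $C(N,p,0)$ has at most two vertices, so $w$ has a period $N\le4$. This cannot hold for all long
prefixes of $y$. Hence $\psi(y)\ge3$, and by Theorem~\ref{main} equality holds if $y$ is double
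Sturmian.

Conversely, let $\psi(y)=3$. For each $n$, Theorem~\ref{main} gives a set $A$, a word $z$ with
$|z|\le1$ and a Sturmian word $s_n$ such that $z\,y[1,n]$ is a prefix of $d_A(s_n)$. Along a suitable
subsequence, $A$ and $z$ are constant and $s_n$ converges to an infinite word $s$. Then $zy=d_A(s)$,
so $s$ is aperiodic. Every prefix of $s$ is a prefix of some $s_n$, so $s$ has at most $k+1$ factors
of each length $k$. Thus $s$ is Sturmian and $y$ is double Sturmian.
\end{proof}

\end{document}
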